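# Minimal thinness for subordinate killed Brownian motion: general subordinators and inner uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček gave a test for minimal thinness for subordinate killed Brownian motion in three classes of $C^{1,1}$ domains, under six hypotheses on the subordinator. We extend it to every subordinator that is not compound Poisson, and to every inner uniform domain satisfying a local Hardy inequality. We also give necessary and sufficient tests for arbitrary Borel sets. In dimension $d\ge3$, our Wiener-type test holds in every inner uniform domain.

## 1. Introduction

Let $D\subsetneq\mathbb R^d$, $d\ge2$, be a domain, and put $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $W^D$ be Brownian motion with generator $\Delta$, killed on leaving $D$, with density $p_t^D$. Let $S$ be an independent subordinator with Laplace exponent and potential measure
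$$\phi(s)=bs+\int_0^\infty(1-e^{-st})\,\Pi(dt),\qquad U(A)=\int_0^\infty\mathbb P(S_s\in A)\,ds .$$
The subordinate killed Brownian motion is $Y_s=W^D_{S_s}$.

Our only assumption on $S$ is that **$\phi$ is unbounded**, or equivalently that $S$ is strictly increasing. Then $Y$ has the Green function $U^D(x,y)=\int p^D_t(x,y)\,U(dt)$. In the excluded compound Poisson case, $Y$ has no Green function.

Let $M$ be the Martin kernel of $Y$ at a minimal boundary point $z$. A set $E\subset D$ is *minimally thin* at $z$ if the balayage $\widehat R^E_M$ differs from $M$. We consider Borel sets. Every minimally thin set lies in a Borel one, of the form $\{v\ge M\}$ with $v$ excessive.

### Known results

Theorem 1.1 of [KSV1] treats bounded $C^{1,1}$ domains. For $d\ge3$ it also treats $C^{1,1}$ domains with compact complement and domains above bounded $C^{1,1}$ graphs. It assumes:

- (A1) $U$ has a decreasing density.
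- (A2) $\Pi$ is infinite and has a decreasing density.
- (A3) $\phi'$ satisfies an upper scaling condition at infinity.
- (A4)–(A6) Further scaling and transience conditions hold if $d=2$ or $D$ is unbounded.

It states that minimal thinness of $E$ at $z\in\partial D$ implies
$$\int_{E\cap B(z,1)}\frac{\delta(x)^2\phi(\delta(x)^{-2})\,\phi'(|x-z|^{-2})}{|x-z|^{d+4}\,\phi(|x-z|^{-2})^2}\,dx<\infty, \tag{1.1}$$
and that the converse holds for unions of Whitney cubes. Capacitary tests are proved there under the same hypotheses.

To my knowledge these remain the best tests for $Y$. Later work on its boundary theory, such as [KSV3, BW], retains scaling hypotheses. For Brownian motion itself, Aikawa [A] treated NTA domains. Killed Lévy processes with scaling, a different class of processes, are treated in $\kappa$-fat sets in [KSV2]. Hansen's general Wiener test [Ha] requires a Green function comparable to a doubling function of the distance.

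### New results

Let $\rho(x,y)$ be the inner (path) metric of $D$, and let $X$ be the completion of $(D,\rho)$. The domain is *inner uniform* if there is a constant $C$ such that any $x,y\in D$ are joined by a curve in $D$ of length at most $C\rho(x,y)$, all of whose points $w$ satisfy
$$\min\{\rho(x,w),\rho(w,y)\}\le C\delta(w).$$
Examples include the domains of [KSV1], bounded Lipschitz and NTA domains, domains above Lipschitz graphs, and the slit disc. For a uniform domain, $X\setminus D=\partial D$.

Fix $z\in X\setminus D$ and $x_0\in D$. Write
$$\rho(x)=\rho(x,z),\qquad B_r=\{x\in X:\rho(x)<r\}.$$
Note that $\delta(x)\le\rho(x)$.

If $D$ is bounded, let $h>0$ be its first Dirichlet eigenfunction, with eigenvalue $\lambda$. If $D$ is unbounded, let $\lambda=0$ and let $h$ be its harmonic profile, the positive harmonic function with zero Dirichlet boundary values [GS]. The function $h$ does not depend on $\phi$.

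The local Hardy inequality is
$$\int_{D\cap B_3}f^2\delta^{-2}\,dx\le C\int_D|\nabla f|^2\,dx,\qquad f\in H_0^1(D). \tag{H}$$
It holds whenever $D^c$ satisfies the capacity density condition at small scales, and hence in all the examples above. To see this, let $B'$ be a large Euclidean ball. Apply the Hardy inequality of Ancona and Lewis [An, Le] in $D\cap B'$ to a cut-off of $f$. The cut-off error is controlled by the Poincaré inequality in $B'$, because $f$ vanishes on a fixed set of positive capacity.

Let $Q_j$ be the closed Whitney cubes of $D$, with centres $x_j$ and diameters $\ell_j\le\operatorname{dist}(Q_j,\partial D)\le4\ell_j$. For compact $K\subset D$ define
$$\gamma(K)=\inf\{\|\phi(-\Delta_D)^{1/2}f\|_2^2:\ f\in C_c^\infty(D),\ f\ge h\text{ on }K\},$$
$$\operatorname{Cap}_j(K)=\inf\{\|\phi(\ell_j^{-2}-\Delta)^{1/2}f\|_2^2:\ f\in C_c^\infty(\mathbb R^d),\ f\ge1\text{ on }K\}.$$
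Extend both to Borel sets by inner regularity. Thus $\gamma$ is the Green energy relative to $h$. Up to a factor $2$, $\operatorname{Cap}_j$ is the capacity of order $\phi(\ell_j^{-2})$ for the subordinate Brownian motion in $\mathbb R^d$. Integrals against capacities are Choquet integrals:
$$\int_Af\,d\gamma=\int_0^\infty\gamma(A\cap\{f>t\})\,dt.$$

**Theorem 1.** *Let $D$ be inner uniform, bounded or not, and let $\phi$ be unbounded. Assume that $d\ge3$ or that (H) holds. Let $E\subset D$ be Borel.*

*(i) The limit $M(x)=\lim_{D\ni y\to z}U^D(x,y)/U^D(x_0,y)$ exists. It is a minimal harmonic function for $Y$, and it determines $z$.*

*(ii) $E$ is minimally thin at $z$ if and only if*
$$\int_{E\cap B_1}\frac Mh\,d\gamma<\infty.$$

*If (H) holds, then also:*

*(iii) $E$ is minimally thin at $z$ if and only if*
$$\sum_j\int_{E\cap B_1\cap Q_j}hM\,d\operatorname{Cap}_j<\infty.$$

*(iv) If $E$ is minimally thin at $z$, then*
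$$\int_{E\cap B_1}h(x)M(x)\,\phi(\delta(x)^{-2})\,dx<\infty. \tag{1.2}$$
*Conversely, a union of Whitney cubes satisfying (1.2) is minimally thin at $z$.*

Put $V(r)=\int_{D\cap B_r}h^2\,dx$.

**Corollary 2.** *In the setting of Theorem 1, suppose that on $(0,1]$ the measure $U$ has a density comparable to a positive nonincreasing function $u$ with $u(t/2)\le Cu(t)$. Then*
$$M(x)\asymp h(x)\,\frac{\rho(x)^2\,u(\rho(x)^2)}{V(\rho(x))},\qquad x\in D\cap B_1 .$$
*In particular, Theorem 1.1 of [KSV1] holds without (A4)–(A6), and also for the unbounded domains when $d=2$.*

For example, for the spectral fractional Laplacian, $\phi(s)=s^{\alpha/2}$, condition (1.2) reads
$$\int_{E\cap B_1}\Big(\frac{\rho(x)}{\delta(x)}\Big)^{\alpha}\frac{h(x)^2}{V(\rho(x))}\,dx<\infty .$$

Theorem 1 removes all of (A1)–(A6) and the smoothness of the boundary. The change in the integrand is necessary: Section 7 shows that test (1.1) is false for some complete Bernstein functions, even in a half-space.

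The proof in [KSV1] uses that the Green and Martin kernels are essentially constant on Whitney cubes away from the pole. We have no such estimate. Its replacement is Lemma 6, which says that in each annulus the process visits, on average, boundedly many dyadic level sets of the Green function.

Constants $c,C$ may depend on $D,h,z,x_0,\phi$, but not on sets or scales.

## 2. The Doob transform and its Green function

Let $m=h^2dx$, with $m(X\setminus D)=0$. Let $V(x,r)$ be the $m$-measure of the $\rho$-ball $B(x,r)$, so that $V(r)=V(z,r)$. Set
$$q_t(x,y)=\frac{e^{\lambda t}p_t^D(x,y)}{h(x)h(y)} .$$
The following theorem is due to Gyrya and Saloff-Coste for unbounded domains [GS, Chapters 4–5], and to Lierl and Saloff-Coste for bounded domains [LS, Theorem 1.2 and Sections 6–7].

**Theorem A.** *The space $X$ is proper and geodesic, and $m$ is doubling. The kernel $q$ extends continuously to $(0,\infty)\times X\times X$. It is the heat kernel of a conservative $m$-symmetric Feller diffusion $\xi$ on $X$ that satisfies the scale-invariant parabolic Harnack inequality, and*
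$$\frac{c\,e^{-C\rho(x,y)^2/t}}{V(x,\sqrt t)}\le q_t(x,y)\le\frac{C\,e^{-c\rho(x,y)^2/t}}{V(x,\sqrt t)} . \tag{2.1}$$

We use two standard consequences of the parabolic Harnack inequality ([St]; [SC, §5.4]). For some $\theta>0$,
$$|q_t(x,y)-q_t(z,y)|\le C\big(\rho(x)/\sqrt t\big)^\theta q_{2t}(z,y)\qquad\text{if }\rho(x)\le\sqrt t, \tag{2.2}$$
$$q_t(z,x)\le q_{t+s}(z,y)\exp\Big[C\Big(1+\frac st+\frac{\rho(x,y)^2}{s}\Big)\Big]\qquad\text{for }s,t>0. \tag{2.3}$$

By (2.1) and doubling, $\mathbb P_y(\rho(y,\xi_t)\ge\ell/2)\le Ce^{-c\ell^2/a}$ for $t\le a$. The strong Markov property at the exit time of $B(x,\ell)$ gives the same bound for the probability of leaving that ball by time $a$. Hence
$$\mathbb E_x\sup_{t\le a}\rho(x,\xi_t)^2\le Ca. \tag{2.4}$$
Doubling also gives, for fixed $c,p>0$,
$$\frac{(1\vee r/\sqrt t)^p\,e^{-cr^2/t}}{V(y,\sqrt t)}\le\frac{C}{V(r\vee\sqrt t)}\qquad\text{if }\rho(y)\le r. \tag{2.5}$$

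**Lemma 3.** *There is $\beta>0$ such that $V(r)/V(R)\le C(r/R)^{2+\beta}$ for $0<r\le R\le1$. Moreover, $\int_1^\infty e^{-\lambda t}V(\sqrt t)^{-1}dt<\infty$.*

*Proof.* Suppose $d\ge3$. For $x\in D\cap B_R$, (2.1) gives
$$c\,h(x)^2/V(R)\le p^D_{R^2}(x,x)\le CR^{-d}.$$
Integrating over $D\cap B_r$ gives the first claim with $\beta=d-2$.

Suppose instead that (H) holds. Put $f=h\,q_{R^2}(z,\cdot)$ and $f_0=h\,q_{R^2/2}(z,\cdot)$. Then
$$f=e^{(R^2/2)(\lambda+\Delta_D)}f_0,\qquad \|f_0\|_2^2=q_{R^2}(z,z)\le C/V(R).$$
By the spectral theorem, $f\in H^1_0(D)$ and $\|\nabla f\|_2^2\le C/(R^2V(R))$. Also $f\ge ch/V(R)$ on $D\cap B_R$. Since $\delta\le\rho$, (H) yields
$$\int_{B_R}\rho(x)^{-2}\,m(dx)\le CV(R)/R^2 .$$
With $a_n=4^nV(2^{-n})$, this implies $\sum_{k\ge n}a_k\le Ca_n$. These tails therefore shrink by a factor $1-1/C$ at each step, so $a_k\le C2^{-\beta(k-n)}a_n$ for $k\ge n$ and some $\beta>0$. The first claim follows.

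In both cases $D$ is Greenian. Indeed, if $d=2$ and $D^c$ were polar, then $H_0^1(D)=H^1(\mathbb R^2)$, and (H) would fail for a function equal to $1$ near $z$. Thus $\int_1^\infty p_t^D(x,y)\,dt<\infty$ for $x\ne y$. The second claim follows from (2.1) and doubling. ∎

Write $U(t)=U([0,t])$. Every subordinator satisfies [Be, §III.1]
$$U([s,s+t])\le U(t),\qquad U(t)\asymp1/\phi(1/t). \tag{2.6}$$
Put $\Theta(r)=U(r^2)/V(r)$. Since $U(R^2)\le2(R/r)^2U(r^2)$, Lemma 3 gives
$$\Theta(R)\le C(r/R)^\beta\,\Theta(r),\qquad 0<r\le R\le1. \tag{2.7}$$
In particular, $\Theta(r)\to\infty$ as $r\to0$. We also have
$$\int_0^\infty\frac{e^{-\lambda t}\,U(dt)}{V(r\vee\sqrt t)}\le C\,\Theta(r),\qquad 0<r\le1. \tag{2.8}$$
Here $[0,r^2]$ contributes at most $\Theta(r)$. The dyadic pieces of $(r^2,1]$ are summed using (2.7). The interval $(1,\infty)$ contributes a finite constant, by Lemma 3 and $U([i,i+1])\le U(1)$.

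Let $Z$ be the process obtained by killing $\xi$ at rate $\lambda$ and then subordinating by $S$. It is an $m$-symmetric Feller process on $X$, and it can be started at $z$. Its transition kernels $R_s$ are absolutely continuous, because $S_s>0$ for $s>0$. Started in $D$, it stays in $D$ until it dies, and it is the Doob $h$-transform of $Y$. Its Green function is
$$G(x,y)=\int_0^\infty e^{-\lambda t}q_t(x,y)\,U(dt),$$
which equals $U^D(x,y)/(h(x)h(y))$ on $D\times D$. By (2.1), doubling, (2.8) and dominated convergence, $G$ is finite, positive and continuous off the diagonal.

We write $G\mu=\int G(\cdot,y)\,\mu(dy)$ and $Gf=G(fm)$. Put
$$g=G(z,\cdot),\qquad A(r)=\{x\in X:r/2\le\rho(x)\le r\}.$$

**Lemma 4.** *Let $0<r\le1$.*

*(a) $G1_{B_{2r}}\le CU(r^2)$ on $X$. If $\rho(x)\le r$, then*
$$G1_{B_{2r}}(x)\ge\int_{[0,r^2]}e^{-\lambda t}\,\mathbb P_x(\xi_t\in B_{2r})\,U(dt)\ge cU(r^2).$$

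*(b) A measure $\mu$ carried by $\{\rho\le r\}$ satisfies $\mu(X)\le C\,\Theta(r)^{-1}\sup G\mu$.*

*(c) If $\rho(x)\le r/4$ and $y\in A(r)$, then*
$$G(x,y)\le C\,\Theta(r),\qquad |G(x,y)-g(y)|\le C(\rho(x)/r)^\theta\,\Theta(r).$$

*Proof.* (a) By (2.1), symmetry and doubling, $\mathbb P_x(\xi_t\in B_{2r})\le CV(r)/V(r\vee\sqrt t)$. Now apply (2.8). For the lower bound, if $t\le r^2$ then $B(x,\sqrt t)\subset B_{2r}$, and $\mathbb P_x(\xi_t\in B(x,\sqrt t))\ge c$.

(b) By (a),
$$cU(r^2)\mu(X)\le\int G1_{B_{2r}}\,d\mu=\int_{B_{2r}}G\mu\,dm\le V(2r)\sup G\mu.$$

(c) Both $\rho(x,y)$ and $\rho(z,y)$ are at least $r/4$. So $q_t(x,y)$ and $q_t(z,y)$ are at most $Ce^{-cr^2/t}/V(y,\sqrt t)$. Use this when $\sqrt t<\rho(x)$, and use (2.2) otherwise. For all $t>0$ we obtain
$$|q_t(x,y)-q_t(z,y)|\le C\Big(\frac{\rho(x)}{\sqrt t}\Big)^\theta\frac{e^{-cr^2/t}}{V(y,\sqrt t)} .$$
Both claims now follow from (2.5) and (2.8). ∎

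## 3. Reduction to a hitting problem

We show that minimal thinness for $Y$ is ordinary thinness for $Z$ at $z$. In classical potential theory, this viewpoint goes back to Naïm [N].

Let $T_E$ denote the hitting time of $E$, the infimum of the strictly positive times spent in $E$. Unless $Y$ appears explicitly, it refers to $Z$. Functions vanish at the cemetery.

**Proposition 5.** *Theorem 1(i) holds, with $M=hg/(h(x_0)g(x_0))$. A Borel set $E\subset D$ is minimally thin at $z$ if and only if*
$$\lim_{r\to0}\mathbb P_z(T_{E\cap B_r}<\infty)=0. \tag{3.1}$$

*Proof.* The existence of the limit and the formula for $M$ follow from the continuity of $G$.

*Balayage.* We use Hunt's balayage theorem [BG, III.6], the $h$-transform, and Hunt's switching identity [BG, VI.1.16]. For $x\in D$ they give
$$\widehat R^E_{hg}(x)=\mathbb E_x[(hg)(Y_{T_E})]=h(x)\,\mathbb E_x[g(Z_{T_E})]=h(x)\,\mathbb E_z[G(x,Z_{T_E})]. \tag{3.2}$$
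If $\mathbb P_z(T_E=0)=1$, the right side equals $h(x)g(x)$. Otherwise $T_E>0$ almost surely under $\mathbb P_z$, by Blumenthal's law. In that case
$$\int_{B_1}\mathbb E_z[G(x,Z_{T_E})]\,m(dx)=\mathbb E_z\int_{T_E}^\infty1_{B_1}(Z_s)\,ds<G1_{B_1}(z)=\int_{B_1}g\,dm<\infty.$$
Thus $\widehat R^E_M\ne M$ if and only if $\mathbb P_z(T_E=0)=0$.

By right continuity, $\mathbb P_z(T_E=0)$ is at most the limit in (3.1). Conversely, for $s>0$,
$$\mathbb P_z(T_{E\cap B_r}<\infty)\le\mathbb P_z(T_E\le s)+\mathbb E_z\big[\mathbb P_{Z_s}(T_{B_r}<\infty)\big].$$
For $x\ne z$, the strong Markov property and Lemma 4(a) give
$$\mathbb P_x(T_{B_r}<\infty)\le\frac{C\,G1_{B_{2r}}(x)}{U(r^2)}\le\frac{C\sup_{B_{2r}}G(x,\cdot)}{\Theta(r)}\longrightarrow0\qquad(r\to0).$$
Since $Z_s\ne z$ almost surely, we may let $r\to0$ and then $s\to0$. So the limit in (3.1) equals $\mathbb P_z(T_E=0)$.

*Harmonicity.* Let $O$ be open and relatively compact in $D$. Then $\mathbb P_z(T_{D\setminus O}=0)=1$. Hence (3.2) with $E=D\setminus O$ is the mean value property of $M$ for the exit time of $O$.

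*Minimality.* Nonnegative harmonic functions are excessive. It therefore suffices to show that if $g=v_1+v_2$ on $D$, with each $v_i$ excessive for $Z$ on $D$, then $v_1$ is a multiple of $g$.

The positive measures $\mu_n^i=n(v_i-R_{1/n}v_i)\,m$ satisfy
$$\mu_n^1+\mu_n^2=n(g-R_{1/n}g)\,m=n\int_0^{1/n}R_s(z,\cdot)\,ds.$$
The right side converges weakly to the unit mass $\varepsilon_z$ at $z$. This already shows that $M$ determines $z$. It also shows that $\mu_n^1\to a\varepsilon_z$ weakly along a subsequence, for some $a\in[0,1]$.

On $D$ we have $R_sv_1\le R_sg\to0$ as $s\to\infty$. Therefore
$$G\mu_n^1=n\int_0^{1/n}R_sv_1\,ds\uparrow v_1.$$
For $f\in C_c(D)$, the function $Gf$ is continuous at $z$, and it is bounded by the argument of Lemma 4(a). So
$$\int fv_1\,dm=\lim_n\int Gf\,d\mu_n^1=a\int fg\,dm .$$
Thus $v_1=ag$ almost everywhere. Both sides are excessive and $R_s$ is absolutely continuous, so equality holds throughout $D$. ∎

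## 4. Counting level sets

**Lemma 6.** *For $0<r\le1$ and $k\in\mathbb Z$, let $L_k=A(r)\cap\{2^k\le g<2^{k+1}\}$. Then*
$$\sum_{k\in\mathbb Z}\mathbb P_x(T_{L_k}<\infty)\le C,\qquad x\in X,$$
*with $C$ independent of $r$.*

*Proof.* **Step 1: a Harnack inequality with a free time lag.** We claim that for $x,y\in A(r)$, $t>0$ and $0<s\le r^2$,
$$q_t(z,x)\le Ce^{C\rho(x,y)^2/s}\,q_{t+s}(z,y). \tag{4.1}$$
Let $\Lambda\ge1$ and suppose $s>\Lambda t$. Then $t+s\le2r^2$. By (2.1) and doubling, for some $p>0$,
$$\frac{q_t(z,x)}{q_{t+s}(z,y)}\le C\Big(\frac{r^2}t\Big)^p\exp\Big(-\frac{cr^2}{t}+\frac{Cr^2}{\Lambda t}\Big),$$
with constants independent of $\Lambda$. Fix $\Lambda$ so large that the right side is bounded. For $s\le\Lambda t$, (4.1) follows from (2.3).

**Step 2: the oscillation of $g$.** Define
$$\eta=\sup\{S_s:\ s\ge0,\ S_s\le r^2\},\qquad \pi(a)=\mathbb P(\eta\ge a).$$
Since $S$ is strictly increasing and right continuous, $0<\eta\le r^2$ almost surely.

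Fix $a\in(0,r^2]$. Let $J$ be the value of $S$ at its first passage time above $a/2$. On $\{\eta\ge a\}$ we have $a/2\le J\le r^2$. Discarding the time before this passage, the strong Markov property gives, for every Borel $F\ge0$,
$$\int F\,dU=\mathbb E\int_0^\infty F(S_s)\,ds\ge\mathbb E\int F(J+t)\,U(dt).$$
Take $F(t)=e^{-\lambda t}q_t(z,y)$, and apply (4.1) with $s=J$ on the event $\{a/2\le J\le r^2\}$. This yields
$$g(y)\ge c\,\pi(a)\,e^{-C\rho(x,y)^2/a}\,g(x).$$
The same holds with $x$ and $y$ exchanged. So for all $x,y\in A(r)$ and all $a\in(0,r^2]$,
$$\Big|\log\frac{g(y)}{g(x)}\Big|\le C+\log\frac1{\pi(a)}+C\,\frac{\rho(x,y)^2}a . \tag{4.2}$$

**Step 3: levels visited before $S$ exceeds $r^2$.** Start $Z$ at $x\in A(r)$. Let $N_0$ be the number of $k$ such that $Z_s\in L_k$ for some $s\ge0$ with $S_s\le r^2$. All such positions lie in $\xi([0,\eta])$.

Inequality (4.2) is deterministic and holds for every $a$. We may therefore apply it with the random value $a=\eta$:
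$$N_0\le C\Big(1+\log\frac1{\pi(\eta)}+\frac1\eta\sup_{t\le\eta}\rho(x,\xi_t)^2\Big).$$
Whatever the law of $\eta$, we have $\mathbb P(\pi(\eta)\le v)\le v$ for $v\in[0,1]$. Hence $\mathbb E\log(1/\pi(\eta))\le1$. The last term has bounded expectation by (2.4), because $\eta$ is independent of $\xi$. Thus
$$\mathbb E_xN_0\le C,\qquad x\in A(r). \tag{4.3}$$

**Step 4: iteration.** Now let $x\in X$ be arbitrary. Let $\sigma_1=\inf\{s\ge0:Z_s\in A(r)\}$, and define
$$\sigma_i'=\inf\{s:S_s>S_{\sigma_i}+r^2\},\qquad \sigma_{i+1}=\inf\{s\ge\sigma_i':Z_s\in A(r)\}.$$
The intervals $[\sigma_i,\sigma_i')$ are disjoint. They contain all visits to $A(r)$, since $S$ increases by at least $r^2$ from $\sigma_i$ to $\sigma_{i+1}$ and so $\sigma_i\to\infty$. On $\{\sigma_i<\infty\}$ we have $Z_{\sigma_i}\in A(r)$.

Apply the strong Markov property of $(Z,S)$ at $\sigma_i$. By the lower bound in Lemma 4(a), given $\sigma_i<\infty$, the expected time spent in $B_{2r}$ during $[\sigma_i,\sigma_i')$ is at least $cU(r^2)$. By the upper bound, the total expected time in $B_{2r}$ is at most $CU(r^2)$. Hence
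$$\sum_i\mathbb P_x(\sigma_i<\infty)\le C.$$
By (4.3), the expected number of sets $L_k$ visited during $[\sigma_i,\sigma_i')$ is at most $C\,\mathbb P_x(\sigma_i<\infty)$. Summing over $i$ proves the lemma. ∎

## 5. The Wiener test

On $D$, the process $Z$ has the regular transient Dirichlet form $f\mapsto\|\phi(-\Delta_D)^{1/2}(hf)\|_2^2$ on $L^2(m)$, with core $C_c^\infty(D)$. Its zero-order capacity is $\gamma$. We use the following standard facts ([FOT, §§2.1, 2.2, 4.3]; [BG, I.10]).

- The capacity $\gamma$ is countably subadditive on Borel sets.
- The probability of hitting a Borel set is the supremum of the probabilities of hitting its compact subsets.
- Each compact $K\subset D$ carries an equilibrium measure $\mu_K$ with
$$\mu_K(K)=\gamma(K),\qquad G\mu_K(x)=\mathbb P_x(T_K<\infty). \tag{5.1}$$

The last identity holds for every $x\in X$, including $z$, because both sides are excessive and they agree $m$-almost everywhere. By Lemma 4(b),
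$$\gamma(D\cap B_r)\le C/\Theta(r),\qquad 0<r\le1. \tag{5.2}$$

The next proof is a variant of the Borel–Cantelli approach to Wiener's test (compare [La]).

**Proposition 7.** *For Borel $E\subset D\cap B_1$, put $I(E)=\int_Eg\,d\gamma$. Then*
$$\mathbb P_z(T_E<\infty)\asymp\min\{1,I(E)\}.$$

*Proof.* *Upper bound.* Let $E^k=E\cap\{2^k\le g<2^{k+1}\}$. By (5.1) and inner approximation,
$$\mathbb P_z(T_E<\infty)\le\sum_k2^{k+1}\gamma(E^k)\le4\sum_k\int_{2^{k-1}}^{2^k}\gamma(E\cap\{g>t\})\,dt=4I(E).$$

*Lower bound.* Let $r_n=2^{-n}$ and $E_{n,k}=E^k\cap\{r_{n+1}\le\rho<r_n\}$ for $n\ge0$. By subadditivity,
$$I(E)\le2\sum_{n,k}2^k\gamma(E_{n,k}). \tag{5.3}$$
Choose compact sets $K_{n,k}\subset E_{n,k}$, only finitely many of them nonempty, and let $K$ be their union. Put
$$\nu_n=\sum_k\mu_{K_{n,k}},\qquad w=\sum_nG\nu_n .$$
Lemma 6 gives $G\nu_n\le C$. Lemma 4(b) then gives $\nu_n(X)\le C/\Theta(r_n)$.

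Let $x\in K$, say with $r_{l+1}\le\rho(x)<r_l$. By these two bounds, Lemma 4(c) and (2.7),
$$G\nu_n(x)\le\begin{cases}G\nu_n(z)+C2^{-\theta(l-n)},&n\le l-2,\\ C,&|n-l|\le1,\\ C\,\Theta(r_l)/\Theta(r_n)\le C2^{-\beta(n-l)},&n\ge l+2.\end{cases}$$
Summing over $n$ gives $w\le w(z)+C$ on $K$.

By (5.1), $w(x)$ is the expected number of sets $K_{n,k}$ hit from $x$. These sets are disjoint, so at most one of them contains $Z_{T_K}$. The strong Markov property at $T_K$ gives
$$w(z)\le\mathbb P_z(T_K<\infty)\Big(1+\sup_Kw\Big)\le\mathbb P_z(T_E<\infty)\,\big(w(z)+C\big).$$
Finally, $w(z)\ge\sum_{n,k}2^k\gamma(K_{n,k})$. Take the supremum over all choices of the $K_{n,k}$ and use (5.3). ∎

**Proof of Theorem 1(ii).** By Proposition 5 we may assume $E\subset B_1$. Also, $M/h$ is a constant multiple of $g$.

If $I(E)<\infty$, then $I(E\cap B_r)\to0$ as $r\to0$, by (5.2) and dominated convergence. Proposition 7 then gives (3.1).

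Suppose $I(E)=\infty$. For each $r\in(0,1)$,
$$I(E\setminus B_r)\le\gamma(D\cap B_1)\sup_{B_1\setminus B_r}g<\infty.$$
Hence $I(E\cap B_r)=\infty$ for every $r$. By Proposition 7, (3.1) fails. ∎

## 6. Quasi-additivity and the integral test

Deriving quasi-additivity from Hardy's inequality is Aikawa's idea [A]; see [LSh] for a version using cut-off functions. We use only the Hardy inequality for the Laplacian, and pass to general $\phi$ by interpolation. The required lemma is classical (compare [Do]), and we include its short proof.

**Lemma 8.** *Let $A_0,A_1$ be nonnegative self-adjoint operators on Hilbert spaces $H_0,H_1$. Let $T:H_0\to H_1$ be linear and map the form domain of $A_0$ into that of $A_1$. Suppose*
$$\|Tf\|^2\le N\|f\|^2,\qquad \|A_1^{1/2}Tf\|^2\le N\|A_0^{1/2}f\|^2 .$$
*Then $\|\phi(A_1)^{1/2}Tf\|^2\le2N\|\phi(A_0)^{1/2}f\|^2$ for all $f$ in the form domain of $A_0$.*

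*Proof.* By the spectral theorem,
$$K_i(t,f):=\inf_v\big(\|f-v\|^2+t\|A_i^{1/2}v\|^2\big)=\langle tA_i(1+tA_i)^{-1}f,f\rangle.$$
The hypotheses give $K_1(t,Tf)\le NK_0(t,f)$. Since $\frac s{1+s}\le1-e^{-s}\le\frac{2s}{1+s}$, it follows that
$$\langle(1-e^{-tA_1})Tf,Tf\rangle\le2N\langle(1-e^{-tA_0})f,f\rangle.$$
Integrate against $\Pi(dt)$ and add the drift term. ∎

Let $Q_j^*$ be the concentric dilate of $Q_j$ by $9/8$. These cubes lie in $D$ and have bounded overlap, and $\delta\asymp\ell_j$ on $Q_j^*$. If $Q_j$ meets $B_r$, then
$$\ell_j<r,\qquad Q_j\subset B_{2r},\qquad Q_j^*\subset B_{3r}.$$
In this section, $j$ ranges over the cubes that meet $B_1$. On such a cube, Harnack's inequality for $\Delta+\lambda$ gives $h\asymp h(x_j)$, and concavity gives $\phi(\delta^{-2})\asymp\phi(\ell_j^{-2})$.

**Proposition 9.** *Assume (H). For all Borel $A\subset D\cap B_1$,*
$$\gamma(A)\asymp\sum_jh(x_j)^2\operatorname{Cap}_j(A\cap Q_j).$$

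*Proof.* Choose smooth functions $0\le\chi_j\le1$, supported in $Q_j^*$ and equal to $1$ on $Q_j$, with $|\nabla\chi_j|\le C/\ell_j$.

*Upper bound.* Apply Lemma 8 with $A_0=\ell_j^{-2}-\Delta$ on $L^2(\mathbb R^d)$, $A_1=-\Delta_D$, and $Tf=\chi_jf$. The constant $N$ does not depend on $j$. If $f\ge1$ on a compact set $K\subset Q_j$, then $Ch(x_j)\chi_jf\ge h$ on $K$. Hence
$$\gamma(K)\le Ch(x_j)^2\operatorname{Cap}_j(K).$$
Inner regularity and subadditivity give the upper bound.

*Lower bound.* Take $A_0=-\Delta_D$, $A_1=\bigoplus_j(\ell_j^{-2}-\Delta)$ on $\bigoplus_jL^2(\mathbb R^d)$, and $Tf=(\chi_jf)_j$. By bounded overlap, $T$ is bounded. By (H),
$$\|A_1^{1/2}Tf\|^2\le C\int_D|\nabla f|^2\,dx+C\int_{D\cap B_3}f^2\delta^{-2}\,dx\le C\int_D|\nabla f|^2\,dx .$$
Lemma 8 therefore gives
$$\sum_j\|\phi(\ell_j^{-2}-\Delta)^{1/2}(\chi_jf)\|_2^2\le C\,\|\phi(-\Delta_D)^{1/2}f\|_2^2 .$$
Take finitely many compact sets $K_j\subset A\cap Q_j$, and let $f\in C_c^\infty(D)$ satisfy $f\ge h$ on their union. Then $\chi_jf\ge ch(x_j)$ on $K_j$. Taking the infimum over $f$ gives
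$$\sum_jh(x_j)^2\operatorname{Cap}_j(K_j)\le C\gamma\Big(\bigcup_jK_j\Big)\le C\gamma(A).$$
Now take the supremum over the $K_j$. ∎

**Proof of Theorem 1(iii).** Apply Proposition 9 to $E\cap B_1\cap\{g>t\}$ and integrate in $t$. Since $hM\asymp h(x_j)^2g$ on $Q_j$, we get
$$I(E\cap B_1)\asymp\sum_j\int_{E\cap B_1\cap Q_j}hM\,d\operatorname{Cap}_j .$$
Now use (ii). ∎

**Proof of Theorem 1(iv).** Since $\phi$ is increasing, $\operatorname{Cap}_j(A)\ge\phi(\ell_j^{-2})|A|$, where $|A|$ is Lebesgue measure. So (iii) shows that minimal thinness implies (1.2).

For the converse, let $x\in Q_j$ and $t\le\ell_j^2/4$. Then $B(x,\sqrt t)$ is a Euclidean ball on which $h\asymp h(x)$, and a fixed proportion of it lies in $Q_j$. By (2.1), $\mathbb P_x(\xi_t\in Q_j)\ge c$. With (2.6), this gives
$$G1_{Q_j}\ge c/\phi(\ell_j^{-2})\quad\text{on }Q_j.$$
The strong Markov property at $T_{Q_j}$ now yields
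$$\mathbb P_z(T_{Q_j}<\infty)\le C\phi(\ell_j^{-2})\,G1_{Q_j}(z)\le C\int_{Q_j}hM\,\phi(\delta^{-2})\,dx .$$
Let $E$ be a union of Whitney cubes and let $r\le1/2$. Summing over the cubes of this union that meet $B_r$, we obtain
$$\mathbb P_z(T_{E\cap B_r}<\infty)\le C\int_{E\cap B_{2r}}hM\,\phi(\delta^{-2})\,dx .$$
Under (1.2), the right side tends to $0$ as $r\to0$. By Proposition 5, $E$ is minimally thin. ∎

## 7. Explicit forms and sharpness

**Proof of Corollary 2.** Let $r=\rho(x)<1$. We must show that $g(x)\asymp r^2u(r^2)/V(r)$. The lower bound follows from (2.1) by integrating over $t\in[r^2/2,r^2]$. For the upper bound, we split the integral defining $g$ into three parts.

- For $t\le r^2$, we have $u(t)\le C(r^2/t)^pu(r^2)$ for some $p$. By (2.5), $q_t(z,x)u(t)\le Cu(r^2)/V(r)$.
- By Lemma 3, the interval $[r^2,1]$ contributes at most
$$Cu(r^2)\int_{r^2}^1V(\sqrt t)^{-1}dt\le Cr^2u(r^2)/V(r).$$
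- The interval $(1,\infty)$ contributes at most a constant, while $r^2u(r^2)/V(r)\ge c$ by Lemma 3.

This proves the estimate for $M$.

The domains of [KSV1] are uniform and satisfy (H) in every dimension $d\ge2$. Near $z$ they satisfy $h\asymp\delta$, $\rho(x)\asymp|x-z|$ and $V(r)\asymp r^{d+2}$. Under (A1)–(A3), the potential density obeys
$$u(t)\asymp\frac{\phi'(1/t)}{t^2\phi(1/t)^2},\qquad 0<t\le1 .$$
This estimate of Kim and Mimica is recorded in [KSV1, Section 2]. Since $\phi'/\phi^2$ is decreasing, it implies $u(t/2)\le Cu(t)$. Substituting these expressions turns (1.2) into (1.1). ∎

### Wiener's test for subordinate Brownian motion

Take $d\ge3$, $D=\mathbb R^d\setminus\{0\}$ and $z=0$. Then $h=1$, and $Z$ is the subordinate Brownian motion in $\mathbb R^d$, with Green function $G$ and capacity $\gamma$. Sections 3 and 5 show, for every unbounded $\phi$, that $0$ is regular for a Borel set $E\subset D$ if and only if
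$$\int_{E\cap B_1}G(0,\cdot)\,d\gamma=\infty.$$

### The half-space

Let $D=\{x_d>0\}$ and $z=0$. Then $h(x)=x_d$, and the reflection principle gives
$$q_t(0,x)=(4\pi)^{-d/2}\,t^{-d/2-1}e^{-|x|^2/(4t)}.$$
So for every unbounded $\phi$, condition (1.2) is
$$\int_{E\cap B_1}x_d^2\,\phi(x_d^{-2})\int_0^\infty t^{-d/2-1}e^{-|x|^2/(4t)}\,U(dt)\,dx<\infty. \tag{7.1}$$

### Test (1.1) fails without scaling

We remain in the half-space. Put $b_k=4^{k^2}$, and define
$$\frac1{\phi(s)}=\frac1s+\sum_{j\ge1}\frac{2^{-j}b_j}{s+b_j}.$$
The right side is a Stieltjes function, so $\phi$ is a complete Bernstein function [SSV, Theorem 7.3]. It is unbounded and has no drift, so (A1) and (A2) hold. Its potential density is
$$u(t)=1+\sum_{j\ge1}2^{-j}b_je^{-b_jt}.$$

Let $r_k=(k/b_k)^{1/2}$, and let $Q^{(k)}$ be a Whitney cube containing $(0,\dots,0,r_k)$. On this cube, $x_d\asymp|x|\asymp r_k$, and $|Q^{(k)}|\asymp r_k^d$. The cubes are disjoint for large $k$. Let $E$ be their union.

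Note that $b_{k-1}r_k^2=4k\,16^{-k}$. For $s\asymp r_k^{-2}$, it follows that
$$\phi(s)\asymp2^k,\qquad \frac{s\phi'(s)}{\phi(s)^2}\ge\frac{2^{-k}sb_k}{(s+b_k)^2}\ge\frac{c\,2^{-k}}k .$$
So $Q^{(k)}$ contributes at least $c/k$ to the integral in (1.1), which therefore diverges.

On the other hand, the contribution of $Q^{(k)}$ to (7.1) is at most
$$C2^k\int_0^\infty\min\Big\{\frac t{r_k^2},\frac{r_k^2}t\Big\}^2u(t)\,dt\le C2^k\Big(b_{k-1}r_k^2+\sum_{j\ge k}\frac{2^{-j}}{(b_jr_k^2)^2}\Big)\le\frac C{k^2}.$$
By Theorem 1(iv), $E$ is minimally thin at $0$, although (1.1) fails.

### Hypothesis (H) cannot be omitted from (iii) and (iv)

Let $D$ be $\mathbb R^3$ with a line through $z=0$ removed, and let $\phi(s)=s$. This domain is uniform, with $h=1$ and $M(x)=c/|x|$. Let $E$ be the part in $D$ of a Lebesgue spine around the line, with tip at $0$. Then $E$ is thin at $0$, and hence minimally thin. However, $\delta^{-2}$ is not integrable near any segment of the line. So the integral in (1.2) diverges, and so does the series in (iii).
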